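# $\mathcal{PT}$-symmetric lattices with a spatially extended imaginary potential are always unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lattice $\mathbb Z^d$ with a bounded imaginary potential $i\gamma W$ has non-real spectrum for every $\gamma\neq0$, provided only that $W$ has positive mean square $\langle W^2\rangle$. The dimension is arbitrary, and neither periodicity nor randomness is assumed. For weak gain/loss the growth rate is at least $(1+o(1))\gamma^2\langle W^2\rangle/(4d)$. For every pattern $W_n=\pm1$ and every $\gamma$ it is at least $(\sqrt{d+|\gamma|}-\sqrt d)^2$. A lattice of aperiodically oriented dimers shows that the order $\gamma^2$ is optimal. The proofs combine subharmonic functions with a random-walk expansion of the resolvent.

*Introduction.* A Hamiltonian invariant under the product of parity and time reversal may have real spectrum without being Hermitian [1]. Waveguide arrays with balanced amplification and absorption (see the review [2]) raise a practical question: how much gain and loss can a lattice carry before some of its waves start to grow?

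Pelinovsky, Kevrekidis and Frantzeskakis [3] examined chains with linear, step-like and alternating gain/loss. Each had non-real spectrum at every non-zero gain/loss coefficient. From these examples they concluded that extended gain/loss is generically destabilizing, and they proposed higher dimensions as an open direction.

Other work treats further special classes. The thresholds of many finite chains decrease with their length [4–6]. For periodic chains, reality of the spectrum can be decided from the discriminant [7,8]. Independent random profiles are unstable because they contain long, nearly constant stretches [9]. In contrast, some quasi-periodic potentials whose real and imaginary parts are comparable have real spectrum [10–12]. To our knowledge, it has remained open whether a suitably designed extended profile with no real part could be stable, and no general result was available for $d\ge2$.

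Here we show that there is no such profile: *in every dimension, a bounded imaginary potential of positive mean square produces non-real spectrum at every non-zero coupling*. We also determine the smallest possible order of the growth rate.

The mechanism is easiest to see when $|W_n|\ge1$. A monic polynomial of degree $m$ in the Hamiltonian has norm at least $d^m$, because only the hopping terms connect diagonal hyperplanes $m$ steps apart. By Halmos' theory of capacity [13], a real spectrum cannot then lie in an interval shorter than the free band. But gain/loss confines real spectral points to such a shorter interval, as Luck observed for finite chains [5].

For general profiles, a wave may travel along rare channels that avoid the gain and loss. We therefore follow a positive fraction of all transmission channels, using subharmonicity in the spirit of Herman [14] and of Craig and Simon [15].

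After the general theorem we give an explicit bound for profiles with $|W_n|\geq1$ and an example attaining its order. We finish with stable potentials that delimit the hypotheses.

*A potential with an arbitrary extended imaginary part.* Consider the operator on $\ell^2(\mathbb Z^d)$

$$
(Hu)_n=-\sum_{j=1}^d\left(u_{n+e_j}+u_{n-e_j}-2u_n\right)+(V_n+i\gamma W_n)u_n ,\tag{1}
$$

where $V$ and $W$ are real and bounded. Put

$$
\langle f\rangle=\limsup_{L\to\infty}\ \sup_{a\in\mathbb Z^d}L^{-d}\sum_{n\in a+\{1,\dots,L\}^d}f_n,
\qquad
\Gamma(\gamma)=\max_{E\in\sigma(H)}|{\rm Im}\,E| .
$$

The lattice is $\mathcal{PT}$-symmetric if $V_{a-n}=V_n$ and $W_{a-n}=-W_n$ for some $a\in\mathbb Z^d$. Its spectrum is then invariant under complex conjugation, so $\|e^{-itH}\|\ge e^{\Gamma|t|}$. Our lower bounds on $\Gamma$ do not need this symmetry.

We assume that $\langle|\nabla V|^2\rangle=0$, where $\nabla$ is the lattice gradient. This covers $V=0$, as well as decaying, step-like and slowly varying real parts.

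**Theorem 1.** *If $\langle W^2\rangle>0$, then $\Gamma(\gamma)>0$ for every $\gamma\ne0$, and*

$$
\liminf_{\gamma\to0}\frac{\Gamma(\gamma)}{\gamma^2}\ \ge\ \frac{\langle W^2\rangle}{4d}.\tag{2}
$$

In particular, for $V=0$ and periodic or almost periodic $W$, the spectrum is real only if $\gamma W\equiv0$.

We first reduce to an ergodic family. Let $\Omega$ be the closure of the translates of $(V,W)$ under pointwise convergence. For $\omega\in\Omega$, the operator $H_\omega$ and its adjoint are strong limits of translates of $H$ and $H^*$. Lower bounds on $\|(H-E)u\|$ and $\|(H-E)^*u\|$ pass to the limit, so

$$
\|(H_\omega-E)^{-1}\|\le\|(H-E)^{-1}\|,\qquad E\notin\sigma(H).\tag{3}
$$

Average the translates over growing cubes that realize $\langle W^2\rangle$. A weak limit is a shift-invariant probability measure on $\Omega$. One of its ergodic components $\mathbb P$, with expectation $\mathbb E$, satisfies

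$$
w:=\mathbb E\,W_0^2\ge\langle W^2\rangle,\qquad \nabla V=0\ \text{ almost surely}.
$$

The measure $\mathbb P$ does not depend on $\gamma$. By ergodicity, $V$ is almost surely equal to a fixed constant. After a real shift of $E$ and the substitution $u_n\to(-1)^{n_1+\dots+n_d}u_n$, we may take $H_\omega=A+i\gamma W$, where $A$ is the adjacency operator.

Write $E=x+iy$ and $G(E)=(E-H_\omega)^{-1}$. Use (3) for $|y|>\Gamma$, and the Neumann series for $|x|>2d$. They show that $G$ is analytic and locally bounded, uniformly in $\omega$, outside the rectangle

$$
\mathcal R=\{|x|\le2d,\ |y|\le\Gamma\}.
$$

We compare its spatial decay with the free rate

$$
\eta(E)=\int\log|E-t|\,d\nu(t)-\log d ,\tag{4}
$$

where $\nu$ is the arcsine law on $[-2d,2d]$. This continuous function vanishes on $[-2d,2d]$ and is harmonic elsewhere. For real $|x|>2d$ it is determined by $|x|=2d\cosh\eta(x)$ and $\eta(x)>0$.

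Call the hyperplane $n_1+\dots+n_d=m$ *level* $m$, and let $P_m$ be the projection onto it. Identify each level with $\mathbb Z^{d-1}$ through $n^\perp=(n_2,\dots,n_d)$. Then $P_{m+1}AP_m=d\,T$, where $T$ is the convolution with symbol

$$
\hat T(\xi)=\frac1d\Big(1+\sum_{j=2}^de^{i\xi_j}\Big).
$$

The quantity $1-|\hat T|^2$ is the variance of the $d$ numbers $1,e^{i\xi_2},\dots,e^{i\xi_d}$. Hence, for $\xi\in[-\pi,\pi]^{d-1}$,

$$
\frac{4|\xi|^2}{\pi^2d^2}\le1-|\hat T(\xi)|^2\le\frac1d\sum_{j=2}^d|e^{i\xi_j}-1|^2 .\tag{5}
$$

Choose integers $q\ge5$ and $J\ge1$, and a multiple $L$ of $q$. Set

$$
\ell=q^2,\qquad m=J\ell,\qquad N=L^{d-1},\qquad k=(L/q)^{d-1}.
$$

Let $Q$ project onto the cube $\{1,\dots,L\}^{d-1}$ in level $0$. For $d=1$, each level is a single site and $N=k=1$.

Let $\mathcal D_k(X)=\|\wedge^kX\|$ be the product of the $k$ largest singular values of $X$. It is submultiplicative, and

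$$
\mathcal D_k(X)\le\|X\|^k,\qquad \mathcal D_k(X)\le\big(\|X\|_{\rm HS}^2/k\big)^{k/2}.\tag{6}
$$

Our main object is

$$
F(E)=\frac1{k(m+1)}\,\mathbb E\log\mathcal D_k\big(P_mG(E)Q\big).
$$

**Lemma 1.** *The function $F+\eta$ is subharmonic outside $\mathcal R$, including at $E=\infty$. Its value at infinity is at least $-10/\ell-(\log d)/(m+1)$.*

*Proof.* We have $P_mH_\omega^jP_0=0$ for $j<m$ and $P_mH_\omega^mP_0=d^mT^m$. Thus $E^{m+1}P_mG(E)Q$ is analytic at infinity, with value $d^mT^mQ$. The logarithm of the norm of an analytic operator function is subharmonic. A probability average of measurable subharmonic functions with a common local upper bound is again subharmonic [16]. This proves the first claim.

Now take the span of products of the lowest $L/q$ Dirichlet modes of the cube in each direction. It has dimension $k$, and each one-dimensional eigenvalue involved is at most $\pi^2/\ell$. By (5), a unit vector $u$ in this span has $\|Tu\|^2\ge1-\pi^2/\ell$. Jensen's inequality in Fourier space gives

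$$
\|T^mu\|^2\ge\|Tu\|^{2m}\ge e^{-20m/\ell}.
$$

Hence $\mathcal D_k(T^mQ)\ge e^{-10km/\ell}$. Since $\eta(E)-\log|E|\to-\log d$, the second claim follows. ∎

To bound $F$ from above, we use a random walk. For $r=2d\cosh\eta>2d$, let $Z_i$ take each step $\pm e_j$ with probability $e^{\pm\eta}/r$. Write $\mathsf E_n$ for the expectation when $Z_0=n$, and let $\tau$ be the first time the walk has gained $\ell$ levels. The drift is positive, so $\tau$ has exponential tails, locally uniformly in $r$. Taking $r=|x|>2d$, define

$$
M=\prod_{i<\tau}\frac{x^2}{x^2+(\gamma W_{Z_i}-y)^2},\qquad
\Theta_\ell(x,y)=\mathbb E\,\mathsf E_0M .
$$

The function $\Theta_\ell$ is positive and continuous. Also put $c(r)=-2\log(1-e^{-\eta(r)})$, which decreases in $r$.

**Lemma 2.** (i) *If almost surely $|E-i\gamma W_n|\ge r>2d$ for all $n$, then*

$$
F(E)\le-\eta(r)+\frac{c(r)}{m+1}.
$$

(ii) *There is a constant $C_d$, depending only on $d$, such that for $|x|>2d$,*

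$$
F(x+iy)\le-\eta(x)+\frac m{m+1}\,\frac{\log\big(C_d\Theta_\ell(x,y)\big)}{2\ell}+\frac{c(|x|)}{m+1}+o(1).
$$

*The $o(1)$ is for $L\to\infty$ with $\ell$ and $J$ fixed, and is locally uniform in $(x,y)$.*

*Proof.* Under the hypothesis of (i), the Neumann series gives

$$
\|G\|\le(r-2d)^{-1}\le e^{-\eta+c(r)},\qquad \eta=\eta(r).
$$

It also expresses $G(n',n)$ as an absolutely convergent sum over paths from $n$ to $n'$, with a factor $(E-i\gamma W)^{-1}$ for each visit to a site. Cutting the paths at their first visits to levels $\ell,2\ell,\dots,m$, we obtain

$$
P_mGP_0=(P_mGP_m)\,K_J\cdots K_1 .\tag{7}
$$

Here $K_j(n',n)$ sums over paths that start at $n$ in level $(j-1)\ell$ and first reach level $j\ell$ at their endpoint $n'$. The endpoint carries no factor.

Such a path with $\tau$ steps has probability $e^{\ell\eta}r^{-\tau}$ for our walk. Therefore

$$
|K_j(n',n)|\le e^{-\ell\eta}\,\mathsf E_n\Big[\prod_{i<\tau}\frac r{|E-i\gamma W_{Z_i}|};\ Z_\tau=n'\Big]\le e^{-\ell\eta}p_\ell(n'-n),\tag{8}
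$$

where $p_\ell$ is the law of $Z_\tau-Z_0$. Thus $\|K_j\|\le e^{-\ell\eta}$, and (i) follows from (6) and (7).

For (ii), take $r=|x|$. The strong Markov property gives $p_\ell=p_1^{*\ell}$. Each upward step has probability at least $1/(2d)$, so $|\hat p_1|\le\frac12+\frac12|\hat T|$. Fourier inversion and (5) yield

$$
\max p_\ell\le C_d\,\ell^{-(d-1)/2}=C_d\,k/N .
$$

The first inequality in (8), together with the Cauchy–Schwarz inequality, now gives

$$
|K_j(n',n)|^2\le C_d\,\frac kN\,e^{-2\ell\eta}\,\mathsf E_n[M;\ Z_\tau=n'] .\tag{9}
$$

To make the factors Hilbert–Schmidt, introduce the weight

$$
\rho(n)=\exp\big(-L^{-1/2}\,{\rm dist}(n^\perp,\{1,\dots,L\}^{d-1})\big)
$$

and set $\tilde K_j=\rho^{\,j-J}K_j\,\rho^{\,J-j+1}$. The weights telescope and $\rho Q=Q$, so $K_J\cdots K_1Q=\tilde K_J\cdots\tilde K_1Q$.

On each level, $\sum\rho^2=N(1+o(1))$. A path of $\tau$ steps changes $\log\rho$ by at most $\tau/\sqrt L$. By (9) and stationarity,

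$$
\frac{\mathbb E\|\tilde K_j\|^2_{\rm HS}}k\le C_d\,e^{-2\ell\eta}\,\mathbb E\,\mathsf E_0\big[Me^{2J\tau/\sqrt L}\big](1+o(1))
=C_d\,e^{-2\ell\eta}\,\Theta_\ell\,(1+o(1)).
$$

Apply the second inequality in (6) to each $\tilde K_j$, and the first to $P_mGP_m$. Submultiplicativity and Jensen's inequality for $\mathbb E\log$ give (ii). ∎

The next lemma shows that extra decay at some energies forces the rectangle $\mathcal R$ to have positive height. Part (b) will be used in the next section.

**Lemma 3.** *Let $h>\Gamma$ and $a\ge2d$. Let $g\ge0$ be continuous and supported in $[-a,a]$. Suppose that one of the following holds.*

(a) *The support of $g$ lies in $\{|x|>2d\}$, and for both signs*

$$
g(x)\le\frac1{2\ell}\big[-\log\big(C_d\Theta_\ell(x,\pm h)\big)\big]_+ .
$$

(b) *Almost surely $|W_n|\ge1$ for all $n$, the number $b=|\gamma|-h$ is positive, and*

$$
g(x)\le\eta\big(\sqrt{x^2+b^2}\big)-\eta(x).
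$$

*Then, for every $R>a+h$,*

$$
\frac{R(R-\pi h/2)}{(R+a)^2}\cdot\frac1\pi\int g\,dx\ \le\ \frac{R^2}{(R-h-2d)^2}\,h+\frac{5\pi R}\ell .\tag{10}
$$

*Proof.* Fix $\delta>0$. We claim that, for $J$ large and then $L$ large,

$$
F(x\pm ih)\le-\eta(x)-g(x)+\delta\qquad\text{for all real }x.\tag{11}
$$

Put $r=|x|$ in case (a) and $r=\sqrt{x^2+b^2}$ in case (b). Choose $\epsilon>0$ with $\eta(2d+\epsilon)<\delta/2$. In case (a), also require $g=0$ for $r\le2d+\epsilon$.

Where $r\le2d+\epsilon$, we have $\eta+g\le\delta/2$. There (3) and (6) give $F(x\pm ih)\le C/(m+1)$, with $C$ independent of $J$ and $L$, so (11) holds. Where $r>2d+\epsilon$, use Lemma 2(ii) if we are in case (a) and $g(x)>0$, and Lemma 2(i) otherwise. This proves the claim.

Let $\tilde g$ be the Poisson extension of $g$ to the upper half-plane. There the function $F(z+ih)+\eta(z)+\tilde g(z)$ is subharmonic and bounded above. By (11) and the Phragmén–Lindelöf principle, it is at most $\delta$. The same argument applies below the line $y=-h$. On the circle $|E|=R$ we therefore have

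$$
F(E)\le-\eta(E_*)-\tilde g(E_*)+\delta,\qquad E_*=x+i(|y|-h)_+ .
$$

On the two short arcs $|y|\le h$, this follows instead from Lemma 2(i) for large $J$, because $|x|>a$ there.

Differentiating (4) in $y$ and estimating the Poisson kernel, we find

$$
\eta(E)-\eta(E_*)\le\frac{h|y|}{(R-h-2d)^2},\qquad
\tilde g(E_*)\ge\frac{|y|-h}{\pi(R+a)^2}\int g\,dx .
$$

The mean of $|y|$ on the circle is $2R/\pi$. The mean of $F+\eta$ is at least its value at infinity, so Lemma 1 gives

$$
-\frac{10}\ell-\frac{\log d}{m+1}\le\delta+\frac{2Rh/\pi}{(R-h-2d)^2}-\frac{2R/\pi-h}{\pi(R+a)^2}\int g\,dx .
$$

Let $J\to\infty$ and $\delta\to0$, and multiply by $\pi R/2$. ∎

*Proof of Theorem 1.* Fix $|x|>2d$. The environment seen from the walker is a stationary Markov chain. Its transition operator on $L^2(\mathbb P)$ is a convex combination of the unitary shifts, with positive weights. Its fixed vectors are thus shift invariant, hence constant, so the chain is ergodic.

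The walk gains $\tanh\eta(x)=\sqrt{x^2-4d^2}/|x|$ levels per step on average. For bounded measurable $\phi$, Birkhoff's theorem and the law of large numbers give, almost surely as $\ell\to\infty$,

$$
\frac1\ell\sum_{i<\tau}\phi(W_{Z_i})\to\frac{|x|}{\sqrt{x^2-4d^2}}\ \mathbb E\,\phi(W_0).\tag{12}
$$

Let $0\le\chi\le1$ be continuous and not identically zero, with compact support in $\{|x|>2d\}$. We use Lemma 3(a) with

$$
g(x)=\frac{\chi(x)}{2\ell}\min_\pm\big[-\log\big(C_d\Theta_\ell(x,\pm h)\big)\big]_+ .
$$

Suppose that $\Gamma(\gamma)=0$ for some $\gamma\ne0$. Fix $R$ and let $h\to0$ in (10). This shows that

$$
\int\chi(x)\big[-\log\big(C_d\Theta_\ell(x,0)\big)\big]_+dx
$$

is bounded independently of $\ell$. However, $w>0$ and (12) give $M\to0$ almost surely, so $\Theta_\ell(x,0)\to0$ for every $x$. This contradicts Fatou's lemma and proves the first assertion.

Next, suppose that $\Gamma(\gamma)<\lambda\gamma^2$ along a sequence $\gamma\to0$. Take $h=\lambda\gamma^2$. Fix $K>0$ and choose squares $\ell$ with $\ell\gamma^2\to K$. For $y=\pm h$, (12) gives

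$$
-\log M=\frac{\gamma^2}{x^2}\sum_{i<\tau}W_{Z_i}^2+O(|\gamma|^3\tau)\ \to\ \frac{Kw}{|x|\sqrt{x^2-4d^2}} .
$$

By bounded convergence, $-\log\Theta_\ell(x,\pm h)$ has the same limit. Multiply (10) by $\ell/K$ and apply Fatou's lemma:

$$
\frac{R^2}{(R+a)^2}\,\frac1{2\pi}\int\chi(x)\Big[\frac w{|x|\sqrt{x^2-4d^2}}-\frac{\log C_d}K\Big]_+dx\le\frac{R^2\lambda}{(R-2d)^2}+\frac{5\pi R}K .
$$

Let $K\to\infty$, then $R\to\infty$, and finally $\chi\uparrow1$. We obtain

$$
\lambda\ge\frac w\pi\int_{2d}^\infty\frac{dx}{x\sqrt{x^2-4d^2}}=\frac w{4d},
$$

which proves (2). ∎

*A potential with gain or loss at every site.* When the profile stays away from zero, there is a bound at every coupling that does not depend on how gain and loss are arranged. It covers all patterns $W_n=\pm1$, as well as the step profile of [3].

**Theorem 2.** *If $|W_n|\ge1$ on arbitrarily large cubes, then for every $\gamma$,*

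$$
\Gamma(\gamma)\ge\big(\sqrt{d+|\gamma|}-\sqrt d\,\big)^2 .\tag{13}
$$

*Proof.* Construct $\mathbb P$ from these cubes, so that $|W_n|\ge1$ almost surely. If $\Gamma\geq|\gamma|$, there is nothing to prove. Otherwise take $h\in(\Gamma,|\gamma|)$ and $b=|\gamma|-h$. We have $b\le2d$, since otherwise the Neumann series would converge throughout $|y|\le h$ and $H_\omega$ would have empty spectrum.

Apply Lemma 3(b) with $g=\chi\cdot[\eta(\sqrt{x^2+b^2})-\eta(x)]$, where now $\chi$ is any continuous compactly supported cutoff. Let $\ell\to\infty$, then $R\to\infty$, then $\chi\uparrow1$. Computing the area between the two graphs by horizontal slices, we get

$$
h\ge\frac2\pi\int_0^\infty\Big(2d\cosh s-\sqrt{4d^2\cosh^2s-b^2}\Big)ds
\ge\frac2\pi\int_0^\infty\frac{b^2\,ds}{4d\cosh s}=\frac{b^2}{4d}.
$$

Letting $h\downarrow\Gamma$ gives $|\gamma|\le\Gamma+2\sqrt{d\,\Gamma}$, which is (13). ∎

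The right side of (13) is asymptotic to $\gamma^2/(4d)$ for small $\gamma$. For large $|\gamma|$ it is asymptotic to $|\gamma|$, which matches the trivial upper bound for patterns $\pm1$.

*A potential with a Rudin–Shapiro imaginary part.* The step and alternating profiles of [3] have growth rates linear in $\gamma$. We now show that a quadratic rate also occurs.

The Golay–Rudin–Shapiro polynomials [17] are defined by $f_0=\tilde f_0=1$ and

$$
f_{p+1}=f_p+z^{2^p}\tilde f_p,\qquad \tilde f_{p+1}=f_p-z^{2^p}\tilde f_p .
$$

Let $r_j=\pm1$, $j\ge0$, be the coefficients of $f_p$ as $p\to\infty$, and put $r_{-1-j}=r_j$. Take $V=0$ and

$$
W_n=r_j\ \text{ if }n_1=2j,\qquad W_n=-r_j\ \text{ if }n_1=2j+1 .\tag{14}
$$

This lattice of dimers is $\mathcal{PT}$-symmetric, with $a=-e_1$.

**Theorem 3.** *For the profile (14), $\Gamma(\gamma)\le C\gamma^2$ for all $\gamma$, with an absolute constant $C$.*

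*Proof.* A Fourier transform in $n_2,\dots,n_d$ only adds real constants, so we may take $d=1$ and $H=A+i\gamma W$. Since $\Gamma\le|\gamma|$, we may assume $0<|\gamma|\le1/4$.

On a dyadic block $I$ of length $l=2^p$, the signs $r_j$ are the coefficients of $\pm f_p$ or $\pm\tilde f_p$, possibly reversed. The recursion gives

$$
f_p(z)f_p(1/z)+\tilde f_p(z)\tilde f_p(1/z)=2^{p+1}.
$$

Consequently, for $p\geq 1$, the terms of positive degree in $f_p(z)f_p(1/z)$ add up to $z^{l/2}\tilde f_{p-1}(z)f_{p-1}(1/z)$. For $\tilde f_p$ they add up to its negative. On $|z|=1$ we thus have

$$
\Big|\sum_{j\in I}r_jz^j\Big|\le\sqrt{2l},\qquad
\Big|\sum_{\substack{i,j\in I\\ i<j}}r_ir_jz^{j-i}\Big|\le l .\tag{15}
$$

Let $\epsilon$ be a small absolute constant, and suppose $\gamma^2\le\epsilon^2|{\rm Im}\,E|$. We will show that $E\notin\sigma(H)$.

Write $E=\zeta+\zeta^{-1}$ with $|\zeta|=e^{-\kappa}<1$. If $\kappa\ge1/2$, then ${\rm dist}(E,[-2,2])\ge2\cosh\kappa-2>|\gamma|$, and we are done. Otherwise

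$$
|{\rm Im}\,E|=2\sinh\kappa\,|\sin\arg\zeta|\le3\kappa\min(1,|1-\zeta^2|).
$$

The transfer matrix across dimer $j$ is

$$
\begin{pmatrix}E^2+\gamma^2-1&-E-i\gamma r_j\\E-i\gamma r_j&-1\end{pmatrix}.
$$

In the basis $(\zeta,1),(1,\zeta)$ it becomes

$$
\mathcal M_j=D-i\gamma r_j\begin{pmatrix}0&1\\1&0\end{pmatrix}+\gamma^2Y,
\qquad D={\rm diag}(\zeta^2,\zeta^{-2}),\qquad \|Y\|\le\frac4{|1-\zeta^2|}.
$$

Choose a power of two $L$ with $1/2<\kappa L\le1$. Then $\gamma^2\le3\epsilon^2/L$ and $\gamma^2\|Y\|\le12\epsilon^2/L$.

Consider any dyadic block of length $L$, relabelled as $0\le j<L$. On it,

$$
D^{-j-1}\mathcal M_jD^j=1+X_j+Y_j,\qquad
X_j=-i\gamma r_j\begin{pmatrix}0&\zeta^{-4j-2}\\ \zeta^{4j+2}&0\end{pmatrix},\qquad \|Y_j\|\le\frac{C\epsilon^2}L .
$$

For a dyadic sub-block $I$ of length $l$, write the ordered product of these matrices as $1+X_I^{(1)}+X_I^{(2)}+X_I^{(3)}$, where

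$$
X_I^{(1)}=\sum_{j\in I}X_j,\qquad X_I^{(2)}=\sum_{j\in I}Y_j+\sum_{i,j\in I,\ i<j}X_jX_i .
$$

The polynomials in (15) now have degree below $L$. By the maximum principle, (15) persists for $|z|\le e^{4/L}$ with an extra factor $e^4$. Taking $z=\zeta^{\pm4}$, we get

$$
\|X_I^{(1)}\|\le\delta\,(l/L)^{1/2},\qquad \|X_I^{(2)}\|\le\delta^2\,l/L,\qquad\delta=C'\epsilon .
$$

Fix $\epsilon$ so that $\delta\le1/20$. We claim that $\|X^{(3)}_I\|\le4\delta^3(l/L)^{3/2}$, and prove this by the halving argument familiar from rough paths [18]. The remainder vanishes for $l=1$. Multiplying the expansions for the two halves of $I$ gives, with $\beta=\delta\sqrt{l/(2L)}$,

$$
\|X_I^{(3)}\|\le8\beta^3+2\beta^3+\beta^4+8\beta^3(\beta+\beta^2)+16\beta^6\le4(\sqrt2\beta)^3 .
$$

This completes the induction.

The transfer matrix across each block of length $L$ is therefore $D^L(1+\Xi)$, with $\|\Xi\|<1/15$ and $|\zeta|^{-2L}\ge e$. It maps the cone $|v_1|\le|v_2|$ into $|v_1|\le|v_2|/2$ and at least doubles $|v_2|$. Its inverse does the same with the components exchanged.

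Intersecting the iterated cones yields solutions $u^\pm$ that decay exponentially towards $\pm\infty$, uniformly in the starting block. At the block boundaries they are uniformly transversal. The Green kernel $u^+_{\max(n,n')}u^-_{\min(n,n')}$, divided by the Wronskian, thus decays exponentially in $|n-n'|$. It defines a bounded inverse, so $E\notin\sigma(H)$. Hence $\Gamma\le\gamma^2/\epsilon^2$. ∎

*Potentials that escape the instability.* Three examples show the role of the hypotheses.

First, positive mean square cannot be weakened to absence of decay. Let $d\ge4$ and $V=0$. Let $W$ be any bounded profile supported on the sublattice $n_1=n_2=n_3=0$, and let $\Pi$ be the projection onto that sublattice. On the range of $\Pi$, the operator $\Pi e^{itA}\Pi$ is a unitary times $J_0(2t)^3$, where $J_0$ is the Bessel function. Hence, for non-real $E$,

$$
\|\Pi(E-A)^{-1}\Pi\|\le\int_0^\infty|J_0(2t)|^3dt<\infty .
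$$

By Kato's argument [19], the Born series converges and the spectrum is real for small $\gamma$.

Second, the assumption on $V$ cannot be dropped. For $d=1$ and irrational $\alpha$, the potential $\gamma e^{2\pi i\alpha n}$ has real spectrum when $|\gamma|\le1$ [10–12].

Third, the result fails for strips, so it does not follow by approximating $\mathbb Z^d$ with them. A ladder with gain on one leg and loss on the other has bands $2\cos\xi\pm\sqrt{1-\gamma^2}$, which are real for $|\gamma|\le1$.

Unbounded $\mathcal{PT}$-symmetric profiles, such as the linear ones in [3], offer no escape for any real $V$. For them $\sup_n\gamma W_n=\infty$, so $-iV+\gamma W$ generates no strongly continuous semigroup. Neither does its bounded perturbation $-iH$, and the initial-value problem is ill-posed in $\ell^2$.

*Conclusions.* For bounded imaginary potentials of positive mean square, the instability seen in the examples of [3] has no exceptions, in any dimension or at any non-zero coupling. The arrangement of gain and loss can lower the growth rate from order $|\gamma|$ to order $\gamma^2$, but no further.

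Several questions remain. We do not know the best constant in (2). Profiles of zero mean square include both stable and unstable cases, and we have not classified them. It would also be useful to know how large an oscillating real potential must be to restore a real spectrum when $d\ge2$.

**References**

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80** (1998) 5243.

[2] V. V. Konotop, J. Yang and D. A. Zezyulin, Rev. Mod. Phys. **88** (2016) 035002.

[3] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, EPL **101** (2013) 11002; arXiv:1211.5815.

[4] O. Bendix, R. Fleischmann, T. Kottos and B. Shapiro, Phys. Rev. Lett. **103** (2009) 030402.

[5] J.-M. Luck, *An investigation of PT-symmetry breaking in tight-binding chains*, arXiv:2110.10968.

[6] C. Zheng, *Size-dependent dynamical instability of periodic PT-symmetric scattering systems*, arXiv:2605.10657.

[7] V. G. Papanicolaou, *Periodic Jacobi operators with complex coefficients*, arXiv:1909.09206.

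[8] H. Lu and J. You, *Global structure of the spectrum of periodic non-Hermitian Jacobi operators*, arXiv:2308.15340.

[9] E. B. Davies, *Spectral properties of random non-self-adjoint matrices and operators*, arXiv:math/0002159.

[10] P. Sarnak, Commun. Math. Phys. **84** (1982) 377.

[11] F. P. Boca, Duke Math. J. **101** (2000) 515.

[12] X. Wang, J. You and Q. Zhou, *Isospectrum of non-self-adjoint almost-periodic Schrödinger operators*, arXiv:2206.02400.

[13] P. R. Halmos, Indiana Univ. Math. J. **20** (1971) 855.

[14] M. R. Herman, Comment. Math. Helv. **58** (1983) 453.

[15] W. Craig and B. Simon, Duke Math. J. **50** (1983) 551.

[16] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Section 2.4.

[17] M. J. E. Golay, J. Opt. Soc. Am. **41** (1951) 468; W. Rudin, Proc. Amer. Math. Soc. **10** (1959) 855.

[18] T. J. Lyons, Rev. Mat. Iberoamericana **14** (1998) 215.

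[19] T. Kato, Math. Ann. **162** (1966) 258.
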